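\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}

\title{\bf Seiberg Duality for Star-Shaped and $D_3$-Type Quivers via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Zhang proved the genus-zero Seiberg duality conjecture for star-shaped quivers and for the quivers mutation equivalent to a $D_3$-type quiver. Their proof reduces it to an identity of multiple hypergeometric series, quoted from earlier work. We give a short proof of both theorems, that identity included. Its two sides are Wronskians of solutions of one hypergeometric equation and of the adjoint equation, and the factor between them comes from Abel's formula. The argument applies to every tree quiver. We also correct a sign and a rank in the original statements.
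\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Seiberg duality predicts that two quiver gauge theories related by a mutation are equivalent. In two dimensions, Benini, Park and Zhao \cite{BPZ} found that the K\"ahler variables then undergo a cluster transformation, and Ruan \cite{Ruan} turned this into a conjecture in Gromov--Witten theory. The genus-zero conjecture was proved for $A$-type quivers by Dong and by Zhang \cite{Dong,Zhang}, for star-shaped and $D_3$-type quivers by He and Zhang \cite{HZ}, and for certain Grassmannian bundles by Priddis, Shoemaker and Wen \cite{PSW}. This paper gives an elementary proof of the two theorems of \cite{HZ}.

\subsection{The Seiberg Duality Conjecture}

Consider a quiver with gauge nodes and frozen nodes, a rank $N_i$ at each node, and a phase $\sigma_i$ at each gauge node. These data define a variety, on which the torus $S$ of the frozen nodes acts. The genus-zero conjecture compares the $S$-equivariant quasimap small $I$-functions of the varieties before and after a mutation. These determine the small $J$-functions by wall-crossing \cite{CK}. As in \cite{HZ}, we set the loop-rotation parameter equal to $1$.

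Write $x^i_1,\dots,x^i_{N_i}$ for the Chern roots at the node $i$, and $\xi_i$ for their sum. For a gauge node $k$ put
\[
n=\sum_{k\to j}N_j,\qquad m=\sum_{i\to k}N_i,\qquad r=N_k,\qquad r'=n-r .
\]
Suppose that $n\ge m$ and $r'>0$. Let $\rho=1+(-1)^{r'}q_k$ if $n=m$, and $\rho=1$ otherwise. The change of K\"ahler variables is
\begin{equation}\label{eq:q}
\tilde q_k=q_k^{-1},\qquad \tilde q_j=q_jq_k/\rho\ \ (k\to j),\qquad \tilde q_i=q_i\rho\ \ (i\to k),
\end{equation}
with the other variables unchanged. The prefactor is
\begin{equation}\label{eq:Lambda}
\Lambda=\begin{cases}
1, & n\ge m+2,\\
\exp\big((-1)^{r'}q_k\big), & n=m+1,\\
\rho^{\,\sum_{i\to k}\xi_i-\sum_{k\to j}\xi_j+r'}, & n=m.
\end{cases}
\end{equation}
Powers of $\rho$ and the exponential are expanded in $q_k$.

\subsection{Main Theorems}

\subsubsection{Star-shaped quivers}

\begin{thm}\label{thm:star}
Take a quiver whose underlying graph is a tree, for instance a star-shaped quiver. Let $\cX\neq\emptyset$ be its variety in the phase where all $\sigma_i>0$. Let $k$ be a gauge node with $n\ge m$ and $n>r$, and let $\tilde\cZ$ be the critical locus of the potential of the quiver mutated at $k$, in the phase \eqref{eq:phase}. Then $\cX\cong\tilde\cZ$ equivariantly, and
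\[
I^{\cX}(q)=\Lambda\cdot I^{\tilde\cZ}(\tilde q).
\]
\end{thm}

Theorem 1.3 of \cite{HZ} is the case of the chains $1\to3\to5\to6\to8$ and $2\to4\to5\to7\to9$, with $8$ and $9$ frozen and $k=5$. There $n=N_6+N_7$ and $m=N_3+N_4$, and parts (a), (b), (c) are the three lines of \eqref{eq:Lambda}. The extension in \cite{HZ} to stars with more and longer legs is also a case of Theorem \ref{thm:star}.

\subsubsection{Quivers mutation equivalent to $D_3$}

Let $\cX_0$ be the variety of the quiver with arrows $1\to3$, $2\to3$, $3\to4$, with $4$ frozen and all $\sigma_i>0$. Assume that $N_1+N_2=N_4>N_3>N_1,N_2\ge1$, and put $N_3'=N_4-N_3$. The varieties obtained from $\cX_0$ by mutation are listed in Table \ref{table}.

\begin{thm}\label{thm:D3}
With $q=(q_1,q_2,q_3)$ and $\rho=1+(-1)^{N_3'}q_3$, the following hold.
\begin{enumerate}[(1)]
\item $I^{\cX_0}(q)=\rho^{\xi_1+\xi_2-\xi_4+N_3'}\,I^{\cZ_1}(q_1\rho,\,q_2\rho,\,q_3^{-1})$.
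\item $I^{\cZ_1}(q)=I^{\cZ_2}(q_1^{-1},q_2,q_3)$ and $I^{\cZ_2}(q)=I^{\cZ_3}(q_1,q_2^{-1},q_3)$.
\item $I^{\cX_4}(q)=\rho^{\xi_4-\xi_1-\xi_2+N_3'}\,I^{\cZ_3}(q_1q_3/\rho,\,q_2q_3/\rho,\,q_3^{-1})$.
\item $I^{\cX_4}(q)=I^{\cX_5}(q_1^{-1},q_2,q_1q_3)$ and $I^{\cX_6}(q)=I^{\cX_5}(q_1,q_2^{-1},q_2q_3)$.
\item $I^{\cX_6}(q)=I^{\cX_7}(q_1q_3,q_2q_3,q_3^{-1})$.
\item $I^{\cX_7}(q)=I^{\cX_8}(q_1^{-1},q_2,q_1q_3)$ and $I^{\cX_8}(q)=I^{\cX_9}(q_1,q_2^{-1},q_2q_3)$.
\item $I^{\cZ_{10}}(q)=\rho^{\xi_2-\xi_1+N_3'}\,I^{\cZ_2}(q_1q_3/\rho,\,q_2\rho,\,q_3^{-1})$.
\item $I^{\cX_8'}(q)=I^{\cZ_{10}}(q_1^{-1},q_2,q_1q_3)$ and $I^{\cX_{11}}(q)=I^{\cZ_{10}}(q_1,q_2^{-1},q_2q_3)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.4]{HZ}. As there, item (8) uses $\cX_8$ with its nodes relabelled, which we call $\cX_8'$.

\begin{rem}
Two formulas in \cite{HZ} need correction. Theorem 1.3(b) there has the sign $(-1)^{r'-1}$ in the exponential. The correct sign is $(-1)^{r'}$, as in \cite{Zhang,PSW}. For $n=2$ and $r=m=1$ this is Kummer's formula ${}_1F_1(a;c;-q)=e^{-q}\,{}_1F_1(c-a;c;q)$. Theorem 1.4(7) there has $N_3-N_1$, the rank before mutation, in place of $N_3'$. The printed prefactors cannot hold where they differ from ours, since the terms free of all $q_i$ with $i\ne k$ determine the prefactor. We have also fixed two evident misprints: the range of the sum $\xi_4$ in (1), and the name of the variety in (7).
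\end{rem}

\subsection{Ideas for proofs}

Following \cite{Zhang,HZ}, we freeze the neighbours of $k$. What remains is the duality for a single gauge node, called the fundamental building block. This identity carries the difficulty, and \cite{HZ} quotes it from \cite{BPZ,Dong,Zhang}. The earlier proofs known to us take one of two routes. The first writes the degree $d$ coefficient as a $d$-fold contour integral, or as an integral over a handsaw quiver variety, and then crosses a wall \cite{BPZ,HYY,OY}. The second obtains it as a limit of Kajihara's transformation \cite{Kaj,KN}, as explained in \cite{OY}.

Our proof uses only functions of one variable. One side of the identity is the Wronskian of $r$ solutions of a hypergeometric equation of order $n$. The other is the Wronskian of $n-r$ solutions of the adjoint equation. A sum of residues shows that a certain matrix product is block triangular. Hence the ratio of the two sides is $\rho^{r'}$ times the Wronskian of all $n$ solutions. Abel's formula evaluates that Wronskian and gives the three cases of \eqref{eq:Lambda} at once.

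The ingredients are known, although we have not found them combined in this way. The determinantal form of the $I$-function of a Grassmannian is due to Hori--Vafa and Bertram--Ciocan-Fontanine--Kim \cite{BCK}. Bilinear relations between solutions of a hypergeometric equation and of its adjoint go back to Darling and Bailey, and were treated in general by Beukers and Jouhet \cite{BJ}. The residue proof of such relations is due to Feng, Kuznetsov and Yang \cite{FKY}. The passage to complementary Wronskians is a form of Jacobi's theorem on minors; compare the appendix of \cite{MV}.

The reduction to one node is also shorter than in \cite{HZ}. We carry it out once, with the Chern roots as independent variables, so no fixed points or effective cones have to be listed. A single reflection argument, in the manner of \cite{DWZ} and \cite[Section 2.2]{PSW}, replaces the separate computations of semistable loci. From \cite{HZ} we use only the definitions of the varieties and of their $I$-functions.

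\subsection{Outline}

Section \ref{sec:quiver} describes the varieties and their mutations, and Section \ref{sec:I} their $I$-functions. The proofs are in Section \ref{sec:proof}. Section \ref{sec:D3}, Lemma \ref{lem:vanish}(b) and Section \ref{sec:proofD3} are needed only for Theorem \ref{thm:D3}.

\section{Quiver Varieties and Quiver Mutations}\label{sec:quiver}

\subsection{Quiver varieties}

Our quivers have no loops, $2$-cycles or multiple arrows. Put $U_i=\C^{N_i}$ and
\[
V=\bigoplus_{i\to j}\operatorname{Hom}(U_i,U_j),\qquad G=\prod_{i\text{ gauge}}GL(U_i).
\]
Thus the matrices of \cite{HZ} act on row vectors. A \emph{relation} from $i$ to $j$ is a linear combination of paths from $i$ to $j$. A set of relations cuts out $Z\subset V$, and the variety of the quiver is $\cZ=Z^{ss}/G$. It carries tautological bundles $\cU_i$. The $x^i_I$ are the equivariant Chern roots of $\cU_i^\vee$. At a frozen node they are equivariant parameters of $S$.

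A \emph{subrepresentation} of a point of $V$ is a family of subspaces $U_i'\subset U_i$, preserved by the arrows, that is either zero at all frozen nodes ($\epsilon=0$) or everything at all frozen nodes ($\epsilon=1$). Put $\delta_i=\dim U_i'-\epsilon N_i$, and call $\sum_{i\text{ gauge}}\sigma_i\delta_i$ its \emph{weight}. King's criterion \cite{King} says that a point is semistable if and only if no subrepresentation has positive weight. Testing it on a kernel and on an image shows that, at a semistable point,
\begin{equation}\label{eq:inj}
U_i\to\bigoplus_{i\to j}U_j\ \text{ is injective if }\sigma_i>0,\qquad
\bigoplus_{j\to i}U_j\to U_i\ \text{ is surjective if }\sigma_i<0 .
\end{equation}

\subsection{Quiver mutation}

Let $k$ be a gauge node with $\sigma_k>0$ and $n>r$, at which no relation starts or ends. Put $A=\bigoplus_{i\to k}U_i$ and $B=\bigoplus_{k\to j}U_j$.

\begin{dfn}\label{dfn:mut}
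The \emph{mutation} at $k$ replaces
\[
A\xrightarrow{\ \alpha\ }U_k\xrightarrow{\ \beta\ }B
\qquad\text{by}\qquad
A\xrightarrow{\ \mu\ }B\xrightarrow{\ \pi\ }\tilde U_k=\C^{r'} .
\]
It substitutes $\mu$ for $\beta\alpha$ in the old relations and adds the relations $\pi\mu=0$. The new phase is
\begin{equation}\label{eq:phase}
\tilde\sigma_k=-\sigma_k,\qquad \tilde\sigma_j=\sigma_j+\sigma_k\ \ (k\to j),\qquad \tilde\sigma_i=\sigma_i\ \text{ otherwise}.
\end{equation}
We call the new variety $\tilde\cZ$. If $\sigma_k<0$, we apply this construction to the transposed quiver, in which arrows and relations are reversed and $\sigma$ is negated, and then transpose back.
\end{dfn}

For a quiver without relations, the mutation in \cite{HZ} has further arrows $\nu\colon\tilde U_k\to A$ and the potential $\operatorname{tr}(\nu\pi\mu)$. The critical equations are $\pi\mu=0$, $\nu\pi=0$ and $\mu\nu=0$. Since $\pi$ is surjective by \eqref{eq:inj}, they reduce to $\nu=0$ and $\pi\mu=0$. So the critical locus is our $\tilde\cZ$.

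\begin{prop}\label{prop:iso}
There is an $S$-equivariant isomorphism $\cZ\cong\tilde\cZ$. It preserves the bundles $\cU_i$ for $i\ne k$ and the maps between them given by paths. For $\sigma_k>0$ there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\cU_k\to\bigoplus_{k\to j}\cU_j\to\tilde\cU_k\to0 .
\end{equation}
\end{prop}

\begin{proof}
We may assume $\sigma_k>0$. By \eqref{eq:inj} we may also assume that $\beta$ is injective and $\pi$ is surjective. Up to a change of basis at $k$, each of them is the same as an $r$-dimensional subspace $\operatorname{im}\beta=\ker\pi$ of $B$. A map $\alpha$ is then the same as a map $\mu=\beta\alpha$ with $\pi\mu=0$. This correspondence works in families and respects the other relations.

It remains to compare stability. Fix $\epsilon$ and subspaces $U_i'$ for $i\neq k$, with sums $A'\subset A$ and $B'\subset B$. On either side, they extend to a subrepresentation exactly when $\mu(A')\subset B'$ and they are preserved by the old arrows away from $k$. Since $\sigma_k>0>\tilde\sigma_k$, the extensions of largest weight are $\beta^{-1}(B')$ and $\pi(B')$. Their dimensions add up to $\dim B'$, so $\delta_k+\tilde\delta_k=\sum_{k\to j}\delta_j$. By \eqref{eq:phase} the two weights are equal.
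\end{proof}

\subsection{Quivers mutation equivalent to $D_3$}\label{sec:D3}

Table \ref{table} lists the varieties of \cite[Section 2.3]{HZ}. Those called $\cZ_i$ are defined there as critical loci. As above, the arrows omitted from the table vanish on these loci, because each has zero composite with a map that is surjective by \eqref{eq:inj}. The relations shown are the remaining critical equations.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|l|}
\hline
 & ranks at $1,2,3$ & arrows & relations & $\sigma_1,\sigma_2,\sigma_3$\\
\hline
$\cX_0$ & $N_1,N_2,N_3$ & $13,23,34$ & & $\theta_1,\theta_2,\theta_3$\\
$\cZ_1$ & $N_1,N_2,N_3'$ & $14,24,43$ & $143,\ 243$ & $\theta_1,\theta_2,-\theta_3$\\
$\cZ_2$ & $N_2,N_2,N_3'$ & $24,41,13$ & $2413$ & $-\theta_1,\theta_2,-\theta_3$\\
$\cZ_3$ & $N_2,N_1,N_3'$ & $41,42,13,23$ & $413+423$ & $-\theta_1,-\theta_2,-\theta_3$\\
$\cX_4$ & $N_2,N_1,N_3$ & $43,31,32$ & & $-\theta_{13},-\theta_{23},\theta_3$\\
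$\cX_5$ & $N_2',N_1,N_3$ & $43,13,32$ & & $\theta_{13},-\theta_{23},-\theta_1$\\
$\cX_6$ & $N_2',N_1',N_3$ & $43,13,23$ & & $\theta_{13},\theta_{23},-\theta_{123}$\\
$\cX_7$ & $N_2',N_1',N_3$ & $34,31,32$ & & $-\theta_2,-\theta_1,\theta_{123}$\\
$\cX_8$ & $N_2,N_1',N_3$ & $34,13,32$ & & $\theta_2,-\theta_1,\theta_{13}$\\
$\cX_8'$ & $N_3,N_2,N_1'$ & $14,21,13$ & & $\theta_{13},\theta_2,-\theta_1$\\
$\cX_9$ & $N_2,N_1,N_3$ & $34,13,23$ & & $\theta_2,\theta_1,\theta_3$\\
$\cZ_{10}$ & $N_2,N_2,N_1'$ & $24,41,23,31$ & $241+231$ & $-\theta_{13},\theta_2,\theta_3$\\
$\cX_{11}$ & $N_2,N_3,N_1'$ & $42,32,21$ & & $-\theta_{13},-\theta_2,\theta_{23}$\\
\hline
\end{tabular}
\caption{A path is written as the sequence of its nodes. Here $N_1'=N_3-N_1$ and $N_2'=N_3-N_2$. The numbers $\theta_1,\theta_2,\theta_3$ are positive, and $\theta_{13}=\theta_1+\theta_3$, and so on.}
\label{table}
\end{table}

Definition \ref{dfn:mut} gives the following mutations, with the node $k$ written over the arrow:
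\begin{gather}
\cX_0\xrightarrow{3}\cZ_1,\qquad \cX_4\xrightarrow{3}\cZ_3,\qquad \cZ_{10}\xrightarrow{3}\cZ_2,\label{eq:m1}\\
\cX_9\xrightarrow{2}\cX_8\xrightarrow{1}\cX_7\xrightarrow{3}\cX_6\xrightarrow{2}\cX_5\xrightarrow{1}\cX_4,\qquad \cX_8'\xrightarrow{1}\cZ_{10},\label{eq:m2}\\
\cZ_3\xrightarrow{2}\cZ_2\xrightarrow{1}\cZ_1,\qquad \cX_{11}\xrightarrow{2}\cZ_{10}.\label{eq:m3}
\end{gather}
In the two mutations ending at $\cZ_2$, the old relation expresses the new arrow as minus a path, and we delete both that arrow and that relation.

We have $\sigma_k>0$ in \eqref{eq:m1} and \eqref{eq:m2}, and $\sigma_k<0$ in \eqref{eq:m3}. In \eqref{eq:m1}, $n=m$ and $r'=N_3'$. In \eqref{eq:m2}, and in \eqref{eq:m3} after transposition, $n-m$ equals $N_3$ or $2N_3$, so $n\ge m+2$. By Proposition \ref{prop:iso}, all these varieties are isomorphic to $\cX_0$.

\section{Equivariant Quasimap Small $I$-Functions}\label{sec:I}

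For $s\in\Z$ put
\[
[w]_s=\frac{\prod_{l\le0}(w+l)}{\prod_{l\le s}(w+l)} .
\]
This symbol satisfies
\begin{equation}\label{eq:rules}
[w]_{s+s'}=[w]_s\,[w+s]_{s'},\qquad
[w]_s^{-1}[-w]_{-s}^{-1}=(-1)^s\,\frac{w+s}{w},\qquad
[0]_s=0\ \text{ for } s<0 .
\end{equation}

A \emph{degree} is a family of integers $d=(d^i_I)$, with $d^i_I=0$ at frozen nodes. Put $q^d=\prod q_i^{d^i_I}$. The \emph{weights} of an arrow or relation from $i$ to $j$ are the forms $w=x^i_I-x^j_J$, and $w(d)=d^i_I-d^j_J$. The \emph{roots} are the forms $x^i_I-x^i_J$ with $i$ a gauge node and $I\ne J$. Treating all $x^i_I$ as independent variables, set
\begin{equation}\label{eq:C}
C_d=\prod_{\text{arrow weights}}[w]_{w(d)}\ \prod_{\text{relation weights}}[w]_{w(d)}^{-1}\ \prod_{\text{roots}}[w]_{w(d)}^{-1}.
\end{equation}
For an orbit $O$ of degrees under the Weyl group of $G$, put $C_O=\sum_{d\in O}C_d$.

Let $V_d\subset V$ be spanned by the matrix entries whose weight has $w(d)\ge0$. The degree $d$ is \emph{effective}, that is, it is the degree of a quasimap, if $V_d$ meets $Z^{ss}$. It is \emph{convex} if $w(d)\geq0$ for every relation weight. Both properties are Weyl invariant.

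Our varieties have finitely many $S$-fixed points, and by localization an $I$-function is determined by its restrictions to them. At a fixed point $p$, each $x^i_I$ becomes an equivariant parameter $x^i_I(p)$, and
\begin{equation}\label{eq:I}
I^{\cZ}(q)\big|_p=\sum_{O\text{ effective}}q^{O}\,C_O(p).
\end{equation}
This is Webb's abelianization and quantum Lefschetz formula \cite{W1,W2}, in the form used in \cite[Section 4.2]{HZ}. As in that paper, $I^{\cZ}$ means this series even if the relations fail to cut out a complete intersection along the unstable locus.

The next lemma shows that the terms of \eqref{eq:I} make sense in our cases, and that the range of summation may be enlarged.

\begin{lem}\label{lem:vanish}
Let $p$ be a fixed point.
\begin{enumerate}[(a)]
\item If no root and no relation weight vanishes at $p$, then every $C_d$ is regular at $p$, and $C_d(p)=0$ unless $d$ is effective.
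\item If $O$ is convex, then $C_O$ is regular at $p$, and $C_O(p)=0$ unless $O$ is effective.
\end{enumerate}
\end{lem}

\begin{proof}
A factor $w+l$ with $l\ne0$ never vanishes at $p$. So poles can come only from a root, or from a relation weight with $w(d)<0$.

(a) Regularity follows. Write the arrows at $p$ in bases of $S$-eigenvectors. They are equivariant, so every nonzero matrix entry has $w(p)=0$. If $d$ is not effective, some nonzero entry has $w(d)<0$. Then $C_d(p)$ contains the factor $[0]_{w(d)}=0$.

(b) Take $d\in O$ and a Borel subgroup $\mathsf B$ that contains the diagonal torus and preserves $V_d$. Let $\Delta$ be the product of its positive roots. By \eqref{eq:rules}, $C_d=\phi/\Delta$, where $\phi$ is a polynomial divided by factors $w+l$ with $l\neq0$. Up to a constant, $C_O$ is the Weyl symmetrization of $\phi/\Delta$. It is regular at $p$, because antisymmetric polynomials are divisible by $\Delta$.

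After clearing the denominator of $\phi$ by a symmetric factor, this symmetrization is, up to sign, the push-forward of $\phi$ along the flag bundle $Z^{ss}/\mathsf B\to\cZ$. Now $\phi$ is a multiple of the product of the arrow weights with $w(d)<0$. That product is the Euler class of the bundle with fibre $V/V_d$. If $d$ is not effective, the tautological section of this bundle has no zeros, so the Euler class vanishes.
\end{proof}

Call a gauge node $i$ \emph{positive} if, on $Z^{ss}$, the paths from $i$ to frozen nodes are jointly injective. Call it \emph{negative} if the paths from frozen nodes to $i$ are jointly surjective. By Proposition \ref{prop:iso}, mutation at $k$ preserves these properties for $i\neq k$. For a point of $V_d$, the integers $d^i_I$ weakly decrease along any chain of nonzero matrix entries. Hence
\begin{equation}\label{eq:sign}
\text{an effective degree is $\ge0$ at positive nodes and $\le0$ at negative nodes.}
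\end{equation}

\section{Proofs of Theorem \ref{thm:star} and Theorem \ref{thm:D3}}\label{sec:proof}

\subsection{The fundamental building block}

Let $y_1,\dots,y_n$ and $z_1,\dots,z_m$ be independent variables, with $m\le n$. Split $\{1,\dots,n\}=P\sqcup P^c$ with $|P|=r$ and $|P^c|=r'$. In this subsection write $q$ for $q_k$, and put
\begin{align*}
F(y,z)&=\sum_{s\in\Z_{\ge0}^{P}}q^{|s|}\prod_{\substack{i,j\in P\\ i\ne j}}[y_i-y_j]^{-1}_{s_i-s_j}\prod_{i\in P}\Big(\prod_{j=1}^n[y_i-y_j]_{s_i}\prod_{c=1}^m[z_c-y_i]_{-s_i}\Big),\\
\tilde F(y,z)&=\sum_{s\in\Z_{\ge0}^{P^c}}q^{|s|}\prod_{\substack{i,j\in P^c\\ i\ne j}}[y_i-y_j]^{-1}_{s_j-s_i}\prod_{i\in P^c}\Big(\prod_{j=1}^n[y_j-y_i]_{s_i}\prod_{c=1}^m[z_c-y_i]^{-1}_{s_i}\Big).
\end{align*}
Let $\Lambda(y,z)$ be given by \eqref{eq:Lambda}, with exponent $\sum z_c-\sum y_j+r'$ in the last case.

\begin{thm}\label{thm:block}
$F(y,z)=\Lambda(y,z)\,\tilde F(y,z)$.
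\end{thm}

\begin{proof}
Both sides have constant term $1$. So we may work up to nonzero factors in $\Q(y,z)$, and we write $\doteq$ for equality up to such a factor. Take $P=\{1,\dots,r\}$ and put
\[
t=(-1)^{r-1}q,\qquad f(x)=\prod_j(x-y_j)=\sum_af_ax^a,\qquad h(x)=\prod_c(z_c-x)=\sum_ah_ax^a .
\]
In all three cases $\rho=1-h_nt$. For $a\ge0$ and $1\le i\le n$ define
\[
\Phi_{ai}=\sum_{s\ge0}(y_i+s)^a\,t^s\prod_{l=1}^s\frac{h(y_i+l-1)}{f(y_i+l)},\qquad
\Psi_{ai}=\sum_{s\ge0}(y_i-s)^a\,t^s\prod_{l=1}^s\frac{h(y_i-l)}{f(y_i-l)} .
\]
Let $\Phi$ be the $n\times n$ matrix $(\Phi_{ai})$ with rows $a=0,\dots,n-1$.

\smallskip
\emph{Step 1: both series are determinants.} By \eqref{eq:rules}, the first product in $F$ equals
\[
(-1)^{(r-1)|s|}\prod_{i<j}\frac{(y_i+s_i)-(y_j+s_j)}{y_i-y_j}.
\]
The first product in $\tilde F$ is similar, with the sign $(-1)^{(r'-1)|s|}$ and with $y_i-s_i$ in place of $y_i+s_i$. Its factors $[y_j-y_i]_{s_i}$ contribute a further sign $(-1)^{n|s|}$, so $t$ is the right variable for both series. Vandermonde's formula and multilinearity give
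\[
F\doteq\det(\Phi_{ai})_{0\le a<r,\ i\in P},\qquad
\tilde F\doteq\det(\Psi_{bi})_{0\le b<r',\ i\in P^c}.
\]

\smallskip
\emph{Step 2: orthogonality.} We claim that
\begin{equation}\label{eq:orth}
\sum_{i=1}^n\frac{\Phi_{ai}\Psi_{bi}}{f'(y_i)}=
\begin{cases}0,& a+b<n-1,\\ 1/\rho,& a+b=n-1.\end{cases}
\end{equation}
Indeed, consider the rational function
\[
R(x)=x^a(x-N)^b\,\frac{h(x-1)\cdots h(x-N)}{f(x)f(x-1)\cdots f(x-N)} .
\]
Its poles are simple and lie at $x=y_i+s$ with $0\le s\le N$. The residue there is the coefficient of $t^s$ in $\Phi_{ai}$, times that of $t^{N-s}$ in $\Psi_{bi}$, divided by $f'(y_i)$. So the coefficient of $t^N$ on the left of \eqref{eq:orth} is the sum of all residues of $R$. At infinity, $R=h_n^N\,x^{a+b-n}+O(x^{a+b-n-1})$. The sum of the residues is therefore $0$ in the first case and $h_n^N$ in the second, which proves \eqref{eq:orth}.

Let $M$ be the $n\times n$ matrix whose first $r$ columns are the first $r$ standard basis vectors, and whose other columns are $(\Psi_{bi}/f'(y_i))_i$ for $0\le b<r'$. Then $\det M\doteq\tilde F$. By \eqref{eq:orth}, the upper right $r\times r'$ block of $\Phi M$ is zero. The lower right block has $1/\rho$ on its antidiagonal and zeros above it. The upper left block has determinant $\doteq F$. Taking determinants, we get
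\begin{equation}\label{eq:jacobi}
F\doteq\rho^{r'}\,\det\Phi\cdot\tilde F .
\end{equation}

\smallskip
\emph{Step 3: Abel's formula.} Let $D=t\,d/dt$. The definition of $\Phi_{ai}$, together with $f(y_i)=0$, gives
\[
(D+y_i)\Phi_{ai}=\Phi_{a+1,i},\qquad \sum_{a=0}^n(f_a-th_a)\Phi_{ai}=0 .
\]
By the first equation, $(D+\sum y_j)\det\Phi$ is the determinant of $\Phi$ with its last row replaced by $(\Phi_{ni})_i$. By the second, this equals $\rho^{-1}(\sum y_j+th_{n-1})\det\Phi$. Hence
\[
\frac{D\det\Phi}{\det\Phi}=\frac{t\,\big(h_{n-1}+h_n\sum y_j\big)}{1-h_nt}.
\]
If $m\le n-2$, then $h_n=h_{n-1}=0$, so $\det\Phi\doteq1$. If $m=n-1$, then $h_n=0$ and $h_{n-1}t=(-1)^{r'}q$, so $\det\Phi\doteq\exp((-1)^{r'}q)$. If $m=n$, then $h_{n-1}=-h_n\sum z_c$, so $\det\Phi\doteq\rho^{\sum z_c-\sum y_j}$. In each case $\rho^{r'}\det\Phi\doteq\Lambda(y,z)$, and \eqref{eq:jacobi} finishes the proof.
\end{proof}

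\subsection{Freezing the other nodes}

Consider a mutation with $\sigma_k>0$ and $n\ge m$. Let $y_1,\dots,y_n$ be the variables $x^j_J$ with $k\to j$, and let $z_1,\dots,z_m$ be the variables $x^i_I$ with $i\to k$. Denote by $|_P$ the substitution
\[
x^k=(y_i)_{i\in P},\qquad \tilde x^k=(y_i)_{i\in P^c},
\]
the variables at all other nodes remaining independent. It makes no denominator in \eqref{eq:C} vanish. We index the entries $d_i$ of a degree at $k$ by $P$ before the mutation, and by $P^c$ after it.

A \emph{partial degree} $e$ is a degree with its entries at $k$ omitted. Write $e_j$ for its entry at $y_j$, and $e'_c$ for its entry at $z_c$.

\begin{prop}\label{prop:local}
For every partial degree $e$ we have
\begin{equation}\label{eq:local}
\sum_{d\text{ extends }e}q^d\,C_d|_P=\Lambda\sum_{d\text{ extends }e}\tilde q^{\,d}\,\tilde C_d|_P .
\end{equation}
The nonzero terms have $d_i\ge e_i$ for all $i\in P$ on the left, and $d_i\le e_i$ for all $i\in P^c$ on the right.
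\end{prop}

\begin{proof}
Apart from a common factor that depends only on $e$, the terms $C_d|_P$ and $\tilde C_d|_P$ are
\begin{gather*}
\prod_{\substack{i,j\in P\\ i\ne j}}[y_i-y_j]^{-1}_{d_i-d_j}\prod_{i\in P}\Big(\prod_j[y_i-y_j]_{d_i-e_j}\prod_c[z_c-y_i]_{e'_c-d_i}\Big),\\
\prod_{\substack{i,j\in P^c\\ i\ne j}}[y_i-y_j]^{-1}_{d_i-d_j}\prod_{i\in P^c}\Big(\prod_j[y_j-y_i]_{e_j-d_i}\prod_c[z_c-y_i]^{-1}_{e'_c-d_i}\Big)\prod_{c,j}[z_c-y_j]_{e'_c-e_j}.
\end{gather*}
The factors with $j=i$ are $[0]_{d_i-e_i}$ and $[0]_{e_i-d_i}$, which proves the last assertion. So put $d_i=e_i+s_i$ in the first line and $d_i=e_i-s_i$ in the second, with $s_i\geq0$. At $s=0$ both lines reduce to
\[
\prod_{i\in P}\Big(\prod_{j\in P^c}[y_i-y_j]_{e_i-e_j}\prod_c[z_c-y_i]_{e'_c-e_i}\Big).
\]
Let $C^\circ$ be this product times the common factor, and put $\hat y_j=y_j+e_j$ and $\hat z_c=z_c+e'_c$. By the first rule in \eqref{eq:rules}, the two sums in \eqref{eq:local} are
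\[
q^e\,q_k^{\sum_{i\in P}e_i}\,C^\circ\,F(\hat y,\hat z)
\qquad\text{and}\qquad
\tilde q^{\,e}\,q_k^{-\sum_{i\in P^c}e_i}\,C^\circ\,\tilde F(\hat y,\hat z).
\]
Finally, \eqref{eq:q} and \eqref{eq:Lambda} give
\[
\Lambda(y,z)\,\tilde q^{\,e}=\Lambda(\hat y,\hat z)\,q^e\,q_k^{\sum_{j=1}^n e_j}.
\]
So \eqref{eq:local} is Theorem \ref{thm:block} for the variables $\hat y,\hat z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:star}}

Proposition \ref{prop:iso} gives $\cX\cong\tilde\cZ$. Since all $\sigma_i>0$ and there are no cycles, the injectivity in \eqref{eq:inj} is also sufficient for semistability, because it forces every subrepresentation with $\epsilon=0$ to be zero. So a point of $\cX$ is a successive choice of subspaces $U_i\subset\bigoplus_{i\to j}U_j$ at the gauge nodes, together with arbitrary maps for the arrows that leave frozen nodes. In particular every gauge node is positive.

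Let $p$ be a fixed point. In a tree, different arrows out of a node lead to disjoint sets of frozen nodes. By induction, for each gauge node $i$, the $S$-weights of $\bigoplus_{i\to j}U_j$ at $p$ are distinct and belong to frozen nodes that can be reached from $i$. The subspace $U_i$ selects some of them. The arrows leaving frozen nodes vanish at $p$, as their two ends have no weight in common. Thus there are finitely many fixed points.

It also follows that the $y_j(p)$ are distinct. By \eqref{eq:seq} there is a subset $P$ such that $x^k(p)=(y_i(p))_{i\in P}$ and $\tilde x^k(p)=(y_i(p))_{i\in P^c}$. No root vanishes at $p$ on either side.

Each $z_c(p)$ is either a weight of $U_k$ or belongs to a frozen node that cannot be reached from $k$. In both cases it differs from $y_i(p)$ for every $i\in P^c$. So no relation weight of $\tilde\cZ$ vanishes at $p$.

By Lemma \ref{lem:vanish}(a) we may evaluate \eqref{eq:local} at $p$ term by term, and only effective degrees survive. Now sum over $e$. By \eqref{eq:sign}, only finitely many $e$ contribute to each monomial in the $q_i$ with $i\ne k$. The result is $I^{\cX}(q)|_p=\Lambda\, I^{\tilde\cZ}(\tilde q)|_p$ for every $p$. \qed

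\subsection{Proof of Theorem \ref{thm:D3}}\label{sec:proofD3}

We show that $I^{\cZ}(q)=\Lambda\,I^{\tilde\cZ}(\tilde q)$ for each mutation in \eqref{eq:m1}--\eqref{eq:m3}. These are the twelve identities of the theorem, since for $n\ge m+2$ the substitution \eqref{eq:q} is an involution.

Deleting an arrow together with a relation that has the same ends does not change $C_d$. Transposition negates $x$ and $d$, preserves $C_d$, inverts every $q_i$, and exchanges positive and negative nodes. It therefore preserves an identity with $\Lambda=1$ and a monomial substitution. So we may assume that $\sigma_k>0$, and Proposition \ref{prop:local} applies. The only new point is that roots and relation weights may vanish at a fixed point, so we must sum over Weyl orbits before evaluating.

By \eqref{eq:inj}, the nodes $1,2,3$ have signs $(+,+,-)$ in $\cZ_1$, $(-,+,-)$ in $\cZ_2$ and $(-,-,-)$ in $\cZ_3$, where $+$ means positive and $-$ negative. The nodes $1,2$ of $\cZ_{10}$ have the same signs as in $\cZ_2$. Thus every relation in Table \ref{table} runs from a positive or frozen node to a negative node. By \eqref{eq:sign}, effective degrees are convex.

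Let $\mathcal D$ be the set of partial degrees that are $\ge0$ at positive nodes and $\le0$ at negative nodes. It is Weyl invariant and is the same on both sides of the mutation. Every effective degree extends an element of $\mathcal D$. Fix a fixed point $p$. By \eqref{eq:seq} we can choose $P$ with $x^k(p)=(y_i(p))_{i\in P}$ and $\tilde x^k(p)=(y_i(p))_{i\in P^c}$.

\smallskip
\emph{Claim: $P$ can be chosen so that, for $e\in\mathcal D$, every nonzero term of \eqref{eq:local} has convex degree.}

For relations that do not end at $k$, convexity follows from the definition of $\mathcal D$. Relations ending at $k$ occur only after the mutation, and only if $m>0$. For them it suffices that $d_i\le0$ for $i\in P^c$. By Proposition \ref{prop:local}, it is enough that $e_i\le0$ for $i\in P^c$.

This is automatic when all nodes of $B$ are negative or frozen. Among the mutations with $m>0$, that covers all except $\cX_8'\to\cZ_{10}$ and the transpose of $\cX_{11}\to\cZ_{10}$. In these two, $k$ is negative after the mutation, and the only path from $4$ to $k$ is an arrow. Hence $U_4\to\tilde U_k$ is surjective. We can then choose $P^c$ among the indices of the node $4$, where $e_i=0$. This proves the claim.

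\smallskip
Now sum \eqref{eq:local} over one Weyl orbit in $\mathcal D$. By the claim, in each of the two sums the coefficient of a power of $q_k$ is a finite combination of functions $C_O|_P$ or $\tilde C_O|_P$ with $O$ convex. By Lemma \ref{lem:vanish}(b) these may be evaluated at $p$, and only the effective orbits survive.

Finally, sum over the orbits in $\mathcal D$. If $n\ge m+2$, the identity is read monomial by monomial. If $n=m$, the nodes $1$ and $2$ both have a sign, so only finitely many orbits contribute to each monomial in $q_1,q_2$. By \eqref{eq:I} we obtain the required identity at $p$. \qed

\begin{thebibliography}{99}

\bibitem{BPZ} F.~Benini, D.~S.~Park and P.~Zhao, \emph{Cluster algebras from dualities of 2d $\mathcal N=(2,2)$ quiver gauge theories}, Comm. Math. Phys. 340 (2015); arXiv:1406.2699.

\bibitem{BCK} A.~Bertram, I.~Ciocan-Fontanine and B.~Kim, \emph{Two proofs of a conjecture of Hori and Vafa}, Duke Math. J. 126 (2005).

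\bibitem{BJ} F.~Beukers and F.~Jouhet, \emph{Duality relations for hypergeometric series}, arXiv:1406.2881.

\bibitem{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Wall-crossing in genus zero quasimap theory and mirror maps}, Algebr. Geom. 1 (2014).

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

\bibitem{Dong} H.~Dong, unpublished work, as cited in \cite{Zhang,HZ}.

\bibitem{FKY} R.~Feng, A.~Kuznetsov and F.~Yang, \emph{A short proof of duality relations for hypergeometric functions}, arXiv:1512.01121.

\bibitem{HZ} W.~He and Y.~Zhang, \emph{Seiberg duality conjecture for star-shaped quivers and finiteness of Gromov--Witten theory for D-type quivers}, arXiv:2302.02402.

\bibitem{HYY} C.~Hwang, P.~Yi and Y.~Yoshida, \emph{Fundamental vortices, wall-crossing, and particle-vortex duality}, arXiv:1703.00213.

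\bibitem{Kaj} Y.~Kajihara, \emph{Euler transformation formula for multiple basic hypergeometric series of type $A$ and some applications}, Adv. Math. 187 (2004).

\bibitem{KN} Y.~Kajihara and M.~Noumi, \emph{Multiple elliptic hypergeometric series: an approach from the Cauchy determinant}, arXiv:math/0306219.

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem{MV} E.~Mukhin and A.~Varchenko, \emph{Critical points of master functions and flag varieties}, arXiv:math/0209017.

\bibitem{OY} R.~Ohkawa and Y.~Yoshida, \emph{Wall-crossing for vortex partition function and handsaw quiver variety}, arXiv:2208.00435.

\bibitem{PSW} N.~Priddis, M.~Shoemaker and Y.~Wen, \emph{Seiberg-like duality for resolutions of determinantal varieties}, arXiv:2403.05240.

\bibitem{Ruan} Y.~Ruan, \emph{Nonabelian gauged linear sigma model}, Chinese Ann. Math. Ser. B 38 (2017).

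\bibitem{W1} R.~Webb, \emph{The abelian-nonabelian correspondence for $I$-functions}, Int. Math. Res. Not. (2023).

\bibitem{W2} R.~Webb, \emph{Abelianization and quantum Lefschetz for orbifold quasimap $I$-functions}, Adv. Math. 439 (2024).

\bibitem{Zhang} Y.~Zhang, \emph{Gromov--Witten theory of $A_n$ type quiver varieties and Seiberg duality}, arXiv:2112.11812.

\end{thebibliography}

\end{document}
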